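\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cone}{\mathbb Cone^2}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Weighted extension for the cone by counting four-cycles]{The sharp weighted Fourier extension estimate for the cone in $\mathbb R^3$ by counting four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ortiz's sharp weighted $L^2$ extension estimate for the cone in $\R^3$ and $1$-dimensional weights, with $(\log 2R)^{3/2}$ in place of $R^\epsilon$. The original proof rests on the circular maximal estimate of Pramanik--Yang--Zahl. We use instead a sum of two squares, which shows that a logarithmic fraction of all four-cycles of nearly tangent circles have three vertices in one lightplank. The only result we quote is the classical asymptotic formula for the Bessel function $J_0$.
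\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Weighted estimates for the cone}
Write points of $\R^3$ as $x=(\bar x,x_3)\in\R^2\times\R$. Let $d\sigma$ be surface measure on
\[
\Cone=\{(\xi,|\xi|):\xi\in\R^2,\ 1<|\xi|<2\},
\]
or any bounded nonnegative multiple of it, and consider the extension operator
\[
Ef(x)=\int_{\Cone}f(\zeta)e^{2\pi ix\cdot\zeta}\,d\sigma(\zeta).
\]
How much of the $L^2$ mass of $Ef$ can sit on a sparse set $X$? The Mizohata--Takeuchi conjecture proposed an answer in terms of the mass of $X$ in unit-width tubes normal to the surface. Cairo \cite{Cairo} disproved its global form, and the local form is now known to fail by a power of $R$ on every smooth hypersurface whose second fundamental form does not vanish identically \cite{CFKOZZ}. Sharp estimates do hold when tubes are replaced by the supports of wave packets, as Carbery, Iliopoulou and Wang \cite{CIW} showed for the sphere. For the cone these supports are the following boxes. Put $\gamma(\theta)=\frac1{\sqrt2}(\cos\theta,\sin\theta,1)$.

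\begin{defn}
A \emph{$1\times\rho^{1/2}\times\rho$-lightplank} is a translate, for some $\theta\in\R$, of
\[
\{a\gamma(\theta)+b\gamma'(\theta)+c(\gamma\times\gamma')(\theta):|a|\le\rho/2,\ |b|\le\rho^{1/2}/2,\ |c|\le1/2\}.
\]
For a measure $\mu$, let $\mathbf P_\rho(\mu)$ be the supremum of $\mu(P)$ over all such lightplanks $P$. For a set $X$, put $\mathbf P_\rho(X)=\mathbf P_\rho(1_X\,dx)$.
\end{defn}

Our subject is the main theorem of \cite{Ortiz}. Throughout, $B_R\subset\R^3$ is an arbitrary ball of radius $R>1$.

\begin{theorem}[Ortiz]\label{thm:ortiz}
Let $X\subset B_R$ be a disjoint union of unit balls with $|X\cap B(x,r)|\lesssim r$ for all $x\in\R^3$ and $r>1$. Then for all $\epsilon>0$ and $f\in L^2(d\sigma)$,
\[
\int_X|Ef|^2\le C_\epsilon R^\epsilon\,\mathbf P_R(X)^{1/2}\|f\|_{L^2(d\sigma)}^2.
\]
\end{theorem}

Knapp examples in \cite{Ortiz} show that the power $\frac12$ is sharp throughout the range $1\le\mathbf P_R(X)\le R$. We prove a slightly stronger statement, which gives Theorem \ref{thm:ortiz} on taking $d\mu=1_X\,dx$.

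\begin{theorem}\label{thm:main}
Let $\mu$ be a Borel measure supported in $B_R$ such that
\begin{equation}\label{eq:frostman}
\mu(B(x,r))\le C_0r,\qquad x\in\R^3,\ r>1.
\end{equation}
Then for all $f\in L^2(d\sigma)$,
\[
\int|Ef|^2\,d\mu\lesssim(\log 2R)^{3/2}\big(C_0\mathbf P_R(\mu)\big)^{1/2}\|f\|_{L^2(d\sigma)}^2.
\]
\end{theorem}

\subsection{Conical Fourier means}
The dual form of a weighted extension estimate is a bound for averages of Fourier transforms of measures. The study of such averages goes back to Mattila \cite{Mattila}, and Erdo\u gan \cite{Erdogan} found the optimal decay rates for the cone in $\R^3$. Ortiz's refinement of the $1$-dimensional case of Erdo\u gan's theorem is part (i) below. Parts (ii) and (iii) are the other two estimates stated in the introduction of \cite{Ortiz} as results of that paper. In each, $R^\epsilon$ becomes a power of $\log 2R$.

\begin{cor}\label{cor:main}
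Let $X$ be as in Theorem \ref{thm:ortiz}, and put $\Lambda=(\log2R)^{3/2}\mathbf P_R(X)^{1/2}$.
\begin{enumerate}
\item[(i)] We have $\int|\widehat{1_X}|^2\,d\sigma\lesssim\Lambda|X|$.
\item[(ii)] If $0\le w\le1$, then $\int_X|Ef|w\lesssim\Lambda^{1/2}(\int_Xw)^{1/2}\|f\|_{L^2(d\sigma)}$.
\item[(iii)] If $\mathbf T(X)$ is the supremum of $|X\cap T|$ over $1\times1\times R$-tubes $T$ normal to the cone, then $\int_X|Ef|^2\lesssim R^{1/4}(\log2R)^{3/2}\,\mathbf T(X)\|f\|_{L^2(d\sigma)}^2$.
\end{enumerate}
\end{cor}

\subsection{Tangent circles and an outline of the proof}
We begin as Ortiz does. The kernel of $EE^*$ is concentrated near the light cone $\{|z_3|=|\bar z|\}$, where it has size $|z|^{-1/2}$. So we must study the graph that joins $x$ to $y$ when $|y-x|\sim\rho$ and $y-x$ is within $O(1)$ of the light cone. If $x$ stands for the circle with center $\bar x$ and radius $x_3$, this is the graph of nearly tangent pairs of circles, a point of view due to Wolff \cite{Wolff97,Wolff00}.

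Ortiz counts the edges of this graph with the maximal estimate of Pramanik, Yang and Zahl \cite{PYZ}, by way of a dictionary between lightplanks and curvilinear rectangles. That gives an $L^1$ estimate, which he then upgrades to $L^2$. The estimate of \cite{PYZ} in turn depends on the lens-counting theorem of Marcus and Tardos \cite{MT}.

We bound the norm of the adjacency operator $A$ directly, starting from the standard fact that $\|A\|^4$ is at most the number of four-cycles. Each edge has an angle, namely the argument of $\bar y-\bar x$. Each vertex of a four-cycle therefore carries the difference of the angles of its two edges. Call the cycle degenerate if one of these differences is $O(\rho^{-1/2})$. Then there are three steps.
\begin{enumerate}
\item A nondegenerate cycle has a pair of opposite vertices at which the differences have opposite signs and are at most half as large as at the other pair (Lemma \ref{lem:shape}).
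\item It follows that a certain sum of squares receives a negative contribution from every nondegenerate cycle. Degenerate cycles must compensate, so they form a fraction $\gtrsim1/\log\rho$ of all cycles (Proposition \ref{prop:squares}).
\item A degenerate cycle is a path of length two together with one more point in a prescribed lightplank. If there are $N$ points, and at most $P$ in any lightplank, there are thus $\lesssim\|A\|^2NP$ degenerate cycles.
\end{enumerate}
Hence $\|A\|^2\lesssim NP\log\rho$. In a ball of radius $\rho$ we have $N\lesssim\rho$, and this cancels the decay of the kernel.

The device in the second step is borrowed from combinatorial geometry. Pinchasi and Radoi\v ci\'c \cite{PR}, Marcus and Tardos \cite{MT}, and Janzer, Janzer, Methuku and Tardos \cite{JJMT} all bound intersection-reverse sequences by observing that a sum of products of signs is essentially a sum of squares. Our logarithmic weight does the job of the repeated subdivision of sequences in \cite{MT}. What appears to be new is Lemma \ref{lem:shape}, and the use of both pairs of opposite vertices at once. Together they let the device act directly on approximate tangencies and return an operator norm. We use no theorem from these papers.

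\subsection{Organization of the paper}
Section \ref{sec:cycles} carries out the three steps. Section \ref{sec:proofs} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section \ref{sec:discuss} compares the method with others. Appendix \ref{app:kernel} contains the standard kernel estimate.

\section{Four-cycles of nearly tangent circles}\label{sec:cycles}

Fix $\rho\ge2$, an integer $k$, and a closed interval $I\subset\R$ of length $\frac1{10}$. We work with the following piece of a thickened, vertically shifted light cone:
\[
S=S(\rho,I,k)=\{(r\cos\theta,\,r\sin\theta,\,r+k+h):\ \rho\le r\le\tfrac{11}{10}\rho,\ \theta\in I,\ 0\le h\le1\}.
\]
The shift $k$ is there to absorb the tails of the kernel in Section \ref{sec:proofs}.

\begin{remark}[Notation]
A point $z\in S$ determines its parameters $r,\theta,h$, and we write $\theta(z)$ for its angle. We put $\eta=10\rho^{-1/2}$. The letter $\mu$ denotes a finite Borel measure on $\R^3$, and $\mu^4$ is its fourfold product. All implied constants in this section are absolute. In particular, they do not depend on $\rho$, $I$, $k$ or $\mu$.
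\end{remark}

\subsection{The shape of a four-cycle}

\begin{defn}[Four-cycle, degenerate]
A \emph{four-cycle} is a quadruple $(x_1,x_2,y_1,y_2)$ of points of $\R^3$, not necessarily distinct, such that $z_{ij}:=y_j-x_i\in S$ for all $i,j\in\{1,2\}$. Let $r_{ij},\theta_{ij},h_{ij}$ be the parameters of $z_{ij}$. The \emph{angle differences} at $y_j$ and at $x_i$ are
\[
u_j=\theta_{1j}-\theta_{2j},\qquad v_i=\theta_{i1}-\theta_{i2}.
\]
The cycle is \emph{degenerate} if $\min(|u_1|,|u_2|,|v_1|,|v_2|)<\eta$. We write $\mathcal C$ for the set of four-cycles and $\mathcal D$ for the set of degenerate ones.
\end{defn}

\begin{lemma}[Shape of a four-cycle]\label{lem:shape}
Every nondegenerate four-cycle satisfies
\begin{equation}\label{eq:shape}
u_1u_2<0\qquad\text{and}\qquad|u_1|+|u_2|\le\tfrac12\min(|v_1|,|v_2|),
\end{equation}
or else the same statement with the letters $u$ and $v$ exchanged.
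\end{lemma}

\begin{proof}
Put $s(t)=2\sin(t/2)$. For $\alpha,\beta\in I$, consider the linear functional
\[
L(z)=2z_3\cos\tfrac{\alpha-\beta}2-2\bar z\cdot\big(\cos\tfrac{\alpha+\beta}2,\sin\tfrac{\alpha+\beta}2\big).
\]
By the product formula for sines, its value at a point of $S$ is
\[
L(z)=r\,s(\theta-\alpha)s(\theta-\beta)+2(k+h)\cos\tfrac{\alpha-\beta}2.
\]
Apply $L$ to the identity $z_{11}+z_{22}-z_{12}-z_{21}=0$. The terms with $k$ cancel, and the terms with $h_{ij}$ add up to at most $4$ in absolute value. The choices $(\alpha,\beta)=(\theta_{21},\theta_{12})$ and $(\alpha,\beta)=(\theta_{11},\theta_{22})$ give, respectively,
\begin{align*}
|r_{11}s(u_1)s(v_1)+r_{22}s(u_2)s(v_2)|&\le4,\\
|r_{12}s(u_2)s(v_1)+r_{21}s(u_1)s(v_2)|&\le4.
\end{align*}
Since $|u_j|,|v_i|\le\frac1{10}$, we have $r_{ij}s(u_j)s(v_i)=\lambda_{ij}\rho u_jv_i$ with $0.99\le\lambda_{ij}\le1.1$. Nondegeneracy gives $\rho|u_jv_i|\ge100$. Dividing the first inequality by $\lambda_{22}\rho|u_1v_1|$ shows that $-u_2v_2/(u_1v_1)$ is within $\frac4{99}$ of $\lambda_{11}/\lambda_{22}\in[0.9,1.12]$. The second inequality is treated in the same way, and we obtain
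\begin{equation}\label{eq:ratios}
-\frac{u_2v_2}{u_1v_1}\in\Big[\frac23,\frac32\Big],\qquad-\frac{u_1v_2}{u_2v_1}\in\Big[\frac23,\frac32\Big].
\end{equation}
Also, by the definition of the angle differences,
\begin{equation}\label{eq:diff}
u_1-u_2=v_1-v_2.
\end{equation}

By \eqref{eq:ratios}, the products $u_1u_2$ and $v_1v_2$ have opposite signs. Both \eqref{eq:ratios} and \eqref{eq:diff} are symmetric in $u$ and $v$, so we may assume $u_1u_2<0<v_1v_2$. The two ratios in \eqref{eq:ratios} have product $(v_2/v_1)^2$, whence $v_2/v_1\in[\frac23,\frac32]$. Now \eqref{eq:diff} gives
\[
|u_1|+|u_2|=|v_1-v_2|\le\tfrac12\min(|v_1|,|v_2|).\qedhere
\]
\end{proof}

\subsection{Counting cycles with a sum of squares}

\begin{prop}[Degenerate cycles are plentiful]\label{prop:squares}
We have
\[
\mu^4(\mathcal C)\le(1+2\log_2\rho)\,\mu^4(\mathcal D).
\]
\end{prop}

\begin{proof}
Let $F(t)=\sgn(t)\sqrt{\log(1/|t|)}$ if $\eta\le|t|\le\frac1{10}$, and let $F(t)=0$ otherwise. Give each four-cycle the weight
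\[
\Phi=F(u_1)F(u_2)+F(v_1)F(v_2).
\]
Since $F^2\le\log\rho$, we always have $\Phi\le2\log\rho$. If a nondegenerate cycle satisfies \eqref{eq:shape} and $m=\min(|v_1|,|v_2|)$, then
\[
\Phi\le-\log(2/m)+\log(1/m)=-\log2.
\]
The other case of Lemma \ref{lem:shape} is symmetric, so $\Phi\le-\log2$ on all of $\mathcal C\setminus\mathcal D$.

On the other hand, define
\begin{align*}
G(x_1,x_2)&=\int_{(x_1+S)\cap(x_2+S)}F\big(\theta(y-x_1)-\theta(y-x_2)\big)\,d\mu(y),\\
H(y_1,y_2)&=\int_{(y_1-S)\cap(y_2-S)}F\big(\theta(y_1-x)-\theta(y_2-x)\big)\,d\mu(x).
\end{align*}
Expanding the squares, we find
\[
0\le\iint(G^2+H^2)\,d\mu\,d\mu=\int_{\mathcal C}\Phi\,d\mu^4\le2(\log\rho)\,\mu^4(\mathcal D)-(\log2)\,\mu^4(\mathcal C\setminus\mathcal D).
\]
Rearranging proves the claim.
\end{proof}

\subsection{The tangency operator}
Let $A_\mu$ be the operator on $L^2(\mu)$ given by
\[
A_\mu g(x)=\int1_S(y-x)g(y)\,d\mu(y).
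\]
It is bounded, since $\mu$ is finite.

\begin{theorem}[Norm of the tangency operator]\label{thm:norm}
With $N=\sup_x\mu(B(x,\rho))$, we have
\[
\|A_\mu\|^2\lesssim(\log\rho)\,N\,\mathbf P_\rho(\mu).
\]
\end{theorem}

\begin{proof}
We first prove this with the total mass $\mu(\R^3)$ in place of $N$. Write $A=A_\mu$.

For $\alpha\in I$, let $S_\alpha=\{z\in S:|\theta(z)-\alpha|<\eta\}$. If $z\in S_\alpha$, then the inner products of $z-(0,0,k)$ with the orthogonal vectors $\gamma(\alpha)$, $\gamma'(\alpha)$, $(\gamma\times\gamma')(\alpha)$ are
\[
O(\rho),\qquad\tfrac1{\sqrt2}\,r\sin(\theta-\alpha)=O(\rho^{1/2}),\qquad\tfrac12\big(r-r\cos(\theta-\alpha)+h\big)=O(1).
\]
So every translate of $S_\alpha$ or $-S_\alpha$ is covered by $O(1)$ lightplanks of dimensions $1\times\rho^{1/2}\times\rho$, and has measure $\lesssim\mathbf P_\rho(\mu)$.

Consider the cycles with $|v_1|<\eta$. The triples $(x_1,x_2,y_1)$ with $y_1-x_1\in S$ and $y_1-x_2\in S$ have total measure
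\[
\int(A^*1)^2\,d\mu\le\|A\|^2\mu(\R^3).
\]
Once such a triple is fixed, $y_2$ must lie in $x_1+S_{\theta_{11}}$. These cycles therefore have measure $\lesssim\|A\|^2\mu(\R^3)\mathbf P_\rho(\mu)$. The cycles with $|u_1|<\eta$ obey the same bound: the triples $(x_1,y_1,y_2)$ have measure $\int(A1)^2\,d\mu$, and $x_2\in y_1-S_{\theta_{11}}$. The cases $|v_2|<\eta$ and $|u_2|<\eta$ follow by relabeling. Thus
\[
\mu^4(\mathcal D)\lesssim\|A\|^2\mu(\R^3)\mathbf P_\rho(\mu).
\]
The kernel of $AA^*$ is $\mu((x_1+S)\cap(x_2+S))$, so the square of its Hilbert--Schmidt norm is $\mu^4(\mathcal C)$. By Proposition \ref{prop:squares},
\[
\|A\|^4=\|AA^*\|^2\le\mu^4(\mathcal C)\lesssim(\log\rho)\|A\|^2\mu(\R^3)\mathbf P_\rho(\mu),
\]
and therefore
\begin{equation}\label{eq:total}
\|A_\mu\|^2\lesssim(\log\rho)\,\mu(\R^3)\,\mathbf P_\rho(\mu).
\end{equation}

To localize, tile $\R^3$ by half-open cubes $Q$ of side $\rho$. Since $S$ has diameter $O(\rho)$, the sets $Q+S$ have bounded overlap, and the restriction $\nu$ of $\mu$ to $Q\cup(Q+S)$ has total mass $\lesssim N$. On $Q$ we have $A_\mu g=A_\nu(g1_{Q+S})$. So \eqref{eq:total}, applied to $\nu$, gives
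\[
\int_Q|A_\mu g|^2\,d\mu\lesssim(\log\rho)\,N\,\mathbf P_\rho(\mu)\int_{Q+S}|g|^2\,d\mu.
\]
Summing over $Q$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Fix a nonnegative $\phi\in C_c^\infty((\frac12,3))$ such that $d\sigma\le\phi(|\xi|)\,d\xi$ in the coordinate $\xi$, and set
\[
K(z)=\int_{\R^2}e^{2\pi i(\bar z\cdot\xi+z_3|\xi|)}\phi(|\xi|)\,d\xi.
\]
The following well-known bound is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
We have $|K(z)|\lesssim W(z)+W(-z)$, where
\[
W(z)=(1+|\bar z|)^{-1/2}\big(1+\big|z_3-|\bar z|\big|\big)^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $P=\mathbf P_R(\mu)$. By duality, the theorem is equivalent to
\begin{equation}\label{eq:dual}
\int|\widehat{g\mu}|^2\,d\sigma\lesssim(\log2R)^{3/2}(C_0P)^{1/2}\|g\|_{L^2(\mu)}^2,\qquad g\in L^2(\mu).
\end{equation}
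By the choice of $\phi$, Lemma \ref{lem:kernel}, and the symmetry between $x$ and $y$, the left side is at most
\[
\iint K(y-x)g(x)\overline{g(y)}\,d\mu(x)\,d\mu(y)\lesssim\iint W(y-x)|g(x)||g(y)|\,d\mu(x)\,d\mu(y).
\]
Only differences $z=y-x$ with $|\bar z|\le2R$ occur here.

The part $|\bar z|\le2$ is handled by Schur's test, because $W$ decays quadratically in $z_3$ there. It contributes $\lesssim\sup_x\mu(B(x,1))\|g\|_{L^2(\mu)}^2$. The supremum is $\lesssim\min(C_0,P)\le(C_0P)^{1/2}$.

The region $2\le|\bar z|\le2R$ is covered by the sets $S(\rho,I,k)$, where $\rho$ runs over the $O(\log2R)$ numbers $2(\frac{11}{10})^j\in[2,2R]$, the interval $I$ runs over $63$ intervals covering $[0,2\pi]$, and $k\in\mathbb Z$. On $S(\rho,I,k)$ we have $W\lesssim\rho^{-1/2}(1+|k|)^{-2}$. In Theorem \ref{thm:norm} we have $N\le C_0\rho$ by \eqref{eq:frostman}, and $\mathbf P_\rho(\mu)\lesssim P$ since $\rho\le2R$. Hence this region contributes at most a constant times
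\[
\sum_{\rho,I,k}\frac{(C_0\rho P\log\rho)^{1/2}}{\rho^{1/2}(1+|k|)^2}\,\|g\|_{L^2(\mu)}^2\lesssim(\log2R)^{3/2}(C_0P)^{1/2}\|g\|_{L^2(\mu)}^2.
\]
This proves \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $d\mu=1_X\,dx$. Part (i) is \eqref{eq:dual} with $g=1$. Part (ii) follows from Theorem \ref{thm:main}, the Cauchy--Schwarz inequality, and $w^2\le w$. For (iii), each $\gamma(\theta)$ is normal to the cone, so $O(R^{1/2})$ admissible tubes cover a lightplank. Thus $\mathbf P_R(X)\lesssim R^{1/2}\mathbf T(X)$. Finally, $\mathbf T(X)^{1/2}\lesssim\mathbf T(X)$ because $X$ is empty or contains a unit ball.
\end{proof}

\section{Comparison with other approaches to tangency counting}\label{sec:discuss}

Section \ref{sec:cycles} assumes no Frostman condition. If $\mu$ is counting measure on $n$ points, then \eqref{eq:total} bounds the number $\langle A_\mu1,1\rangle$ of pairs with $y-x\in S$ by a constant times
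\[
n^{3/2}\big(\mathbf P_\rho(\mu)\log\rho\big)^{1/2}.
\]
This is the exponent $\frac32$ that Wolff \cite{Wolff00} reached by cell decompositions and Pramanik, Yang and Zahl \cite{PYZ} reached by counting lenses. Maldague and Ortiz \cite{MO} have gone below $\frac32$ for well-spaced circles, using refined decoupling. For arbitrary unions of unit balls, refined decoupling also gives Theorem \ref{thm:ortiz} with the larger power $\mathbf P_R(X)^{2/3}$, a result of Demeter recorded in \cite{Ortiz}.

Lemma \ref{lem:shape} uses the linear relation among the four sides of a cycle, so our argument as written does not cover the general $C^2$ curves of \cite{PYZ}. We also do not know whether the logarithms in Theorem \ref{thm:main} are necessary. One half of the exponent $\frac32$ there comes from Proposition \ref{prop:squares}, and the rest from the sum over $\rho$. The logarithm in the Marcus--Tardos theorem was removed in \cite{JJMT}, which suggests asking the same of Theorem \ref{thm:norm}.

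\appendix
\section{The kernel estimate}\label{app:kernel}

We use the classical stationary phase formula for the circle \cite[Chapter VIII, \S1]{Stein}. It states that for $s\ge0$,
\[
2\pi J_0(2\pi s)=\int_0^{2\pi}e^{2\pi is\cos\alpha}\,d\alpha=\sum_\pm a_\pm(s)e^{\pm2\pi is},
\]
where the functions $a_\pm$ are smooth and $|a_\pm^{(m)}(s)|\lesssim_m(1+s)^{-1/2-m}$ for every $m\ge0$.

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
In polar coordinates,
\[
K(z)=\sum_\pm\int_{1/2}^3t\phi(t)\,a_\pm(t|\bar z|)\,e^{2\pi it(z_3\pm|\bar z|)}\,dt.
\]
The amplitude $t\phi(t)a_\pm(t|\bar z|)$ is compactly supported in $(\frac12,3)$. It and its first two derivatives in $t$ are $O((1+|\bar z|)^{-1/2})$. Estimate each integral directly if $|z_3\pm|\bar z||\le1$, and integrate by parts twice otherwise. This gives
\[
|K(z)|\lesssim(1+|\bar z|)^{-1/2}\sum_\pm\big(1+\big|z_3\pm|\bar z|\big|\big)^{-2}=W(z)+W(-z).\qedhere
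\]
\end{proof}

\end{document}
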